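\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\DeclareMathOperator*{\argmin}{arg\,min}

\title[A short proof of Pausinger's theorem]{Greedy energy minimization and the binary carry: A short proof of Pausinger's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Pausinger proved that greedy energy minimization on the circle, started from one point and driven by a symmetric strictly convex kernel, produces permuted van der Corput sequences, and that all of them have the discrepancy of the classical sequence. We give a short, self-contained proof. A sequence turns out to be greedy exactly when each step $x_n-x_{n-1}$ is an odd multiple of $2^{-v-1}$, where $2^v$ is the largest power of two dividing $n$. One identity, which expresses the carry from $n-1$ to $n$, shows that the first $n$ points of such a sequence are a rotated copy of a set depending only on $n$. This both locates the next point and proves that the discrepancies agree. No discrepancy is computed and no derivative is taken.
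\end{abstract}

\maketitle

\section{Introduction}

\subsection{A problem in potential theory.}
Place charges on the circle $\TT=\RR/\ZZ$ one at a time, each at a point where the potential of the earlier charges is smallest. For a kernel $f$ with $f(x)=f(1-x)$ this is the rule
\begin{equation}\label{greedy}
x_0=0,\qquad x_n\in\argmin_{x\in(0,1)}\ \sum_{k=0}^{n-1} f(|x-x_k|)\quad (n\geq 1).
\end{equation}
Ties may be broken in any way, so the rule has many outputs, and one would like to describe them all. For $f(x)=1-\log(2\sin \pi x)$ the points $e^{2\pi i x_n}$ form a Leja sequence for the unit disk.

\subsection{A problem in uniform distribution.}
The extreme discrepancy of the first $N$ points of a sequence $X=(x_n)_{n\geq0}$ in $[0,1)$ is
$$
D_N(X)=\sup_{0\leq\alpha<\beta\leq1}\left|\frac{\#\{0\leq k<N:\ \alpha\leq x_k<\beta\}}{N}-(\beta-\alpha)\right|.
$$
(Requiring $\beta<1$ gives the same supremum.) By Schmidt's theorem \cite{Sch}, no sequence has $D_N=o(N^{-1}\log N)$. The order $N^{-1}\log N$ is attained by the van der Corput sequence $0,\frac12,\frac14,\frac34,\frac18,\frac58,\ldots$, and Steinerberger \cite{St} asked whether greedy sequences attain it as well.

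\subsection{The connection and earlier work.}
Pausinger \cite[Theorem 2.1]{P} answered this question for one initial point and every symmetric kernel with $f''>0$. He identified the outputs of \eqref{greedy} and showed that they all have exactly the discrepancy of the van der Corput sequence. His proof compares Faure's $\psi$-functions \cite{F} over a family of permutations, and then follows the decision tree of the algorithm.

For particular kernels the structure was known before. Bia\l as-Cie\.z and Calvi \cite[Theorem 5]{BC} described Leja sequences for the disk by a doubling recursion. Riesz kernels are treated by L\'opez-Garc\'ia and Saff \cite[Lemmas 4.1 and 4.2]{LS} and, for negative exponents, in the later paper \cite[Lemma 3.7]{LM}. According to \cite{BMMS}, the earliest observation of this kind may be that of Wolf \cite[Example 2]{W}. More recently, Kritzinger \cite[Theorem 4]{K} obtained the classical van der Corput sequence from the second Bernoulli kernel. Denkta\c{s} \cite{D} proved a logarithmic bound on $ND_N$ for that kernel and arbitrary initial sets.

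Three ideas used below come from this literature.
\begin{enumerate}
\item[(a)] The first $N$ points split into regular polygons, one for each binary digit $1$ of $N$; see Calvi and Phung \cite{CP}, and also \cite{LM,P}.
\item[(b)] The potential of each polygon is smallest at the midpoints of its arcs, and these potentials can be minimized simultaneously \cite{BC,LM,P}.
\item[(c)] Any two Leja sections of the same length are, as sets, rotations of each other. This is due to Chkifa \cite{C1}; see \cite[Section 2.1]{C2}. For Leja points $e_k$, our Lemma \ref{lem:carry} amounts to $\prod_{k<N}(z-e_k)=\prod_j(z^{2^j}+e_N^{2^j})$, with $j$ running over the positions of the ones in $N$. We recall this factorization from the work of Chkifa and Cohen \cite{C1,CC}, and claim no novelty for it.
\end{enumerate}

One could already shorten Pausinger's proof by adapting the double induction of \cite{BC,LM} to convex kernels and then deducing (c) from the resulting recursion. The argument given here needs neither step. We start from a condition on two consecutive points, which we have not seen used for this purpose. The statements (a) and (c) then become a single identity between finite sets, and the kernel enters only through one application of convexity.

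\subsection{Outline.}
Section \ref{sec:result} states the theorem. Section \ref{sec:binary} introduces the step condition and shows that it determines the discrepancy. Section \ref{sec:family} translates the condition into Pausinger's permutations, and Section \ref{sec:algorithm} shows that it is equivalent to \eqref{greedy}. The proofs use none of the cited results.

\section{Main result}\label{sec:result}

\subsection{Preliminaries.}
We identify $\TT$ with $[0,1)$. A \emph{kernel} is a function $f:[0,1]\to\RR\cup\{+\infty\}$ such that
\begin{enumerate}
\item[(i)] $f(x)=f(1-x)$ for all $x\in[0,1]$;
\item[(ii)] $f$ is finite and strictly convex on $(0,1)$, and $f(0)\geq\lim_{x\downarrow0}f(x)$.
\end{enumerate}
By (i), $f$ defines an even function on $\TT$, and $f(|x-y|)=f(x-y)$ for $x,y\in[0,1)$. A kernel is convex on $[0,1]$ and affine on no subinterval, so
\begin{equation}\label{convex}
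f(a-t)+f(a+t)>2f(a)\qquad\text{whenever } t\neq0 \text{ and } a\pm t\in[0,1].
\end{equation}

\subsection{Permuted van der Corput sequences.}
Let $b\geq2$ and let $\sigma$ be a permutation of $\{0,\ldots,b-1\}$ with $\sigma(0)=0$. Following Faure \cite{F}, define $\mathcal{S}_b^\sigma=(S_b^\sigma(n))_{n\geq0}$ by
$$
S_b^\sigma(n)=\sum_{j\geq0}\frac{\sigma(a_j)}{b^{j+1}},\qquad\text{where } n=\sum_{j\geq0}a_jb^j,\quad 0\leq a_j<b.
$$
In particular $S_b^\sigma(k)=\sigma(k)/b$ for $k<b$. The classical sequence $\mathcal{S}_2$ is the case $b=2$, $\sigma=\mathrm{id}$.

\subsection{Pausinger's permutations.}
Write a permutation as the tuple of its values. Put $\mathcal{P}_1=\{(0,1)\}$ and
$$
\mathcal{P}_{m+1}=\{(2\sigma,\,2\sigma'\oplus a):\ \sigma,\sigma'\in\mathcal{P}_m,\ a\text{ odd}\}.
$$
Here the two tuples are concatenated, and $\oplus\, a$ adds $a$ to each entry modulo $2^{m+1}$. Every $\sigma\in\mathcal{P}_m$ is a permutation of $\{0,\ldots,2^m-1\}$ with $\sigma(0)=0$.

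\subsection{The theorem.}

\begin{theorem}[Pausinger]\label{thm:main}
Let $f$ be a kernel and let $X=(x_n)_{n\geq0}$ be any output of \eqref{greedy}. For every $N\geq1$ and every $m$ with $N<2^m$ there is a $\sigma\in\mathcal{P}_m$ such that $x_k=S_{2^m}^\sigma(k)$ for $0\leq k\leq N$, and
$$
D_N(X)=D_N(\mathcal{S}_{2^m}^\sigma)=D_N(\mathcal{S}_2).
$$
Conversely, $\mathcal{S}_{2^m}^\sigma$ is an output of \eqref{greedy} for every $m\geq1$ and every $\sigma\in\mathcal{P}_m$.
\end{theorem}

\begin{remark}
The hypothesis in \cite{P} is $f''>0$ on $(0,1)$, which implies strict convexity there. The condition on $f(0)$ is implicit in \cite[Remark 1]{P}, where $f$ is taken to be strictly convex on the closed interval. It cannot simply be dropped: if $f(x)=(x-\frac12)^2$ on $(0,1)$ and $f(0)=f(1)=-1$, then $x_1=x_2=\frac12$.

The condition costs no generality. Whatever the value of $f(0)$, an output without repeated points is also an output for the kernel obtained by setting $f(0)=f(1)=+\infty$, so Theorem \ref{thm:main} applies to it. An output with a repeated point cannot satisfy the conclusion.
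\end{remark}

\subsection{Outline of proof.}
We call a sequence \emph{binary} if each of its steps satisfies the condition in Definition \ref{def:binary}. All binary sequences have the same discrepancy (Corollary \ref{cor:disc}). The permutations in $\mathcal{P}_m$ describe their initial segments (Lemmas \ref{lem:perm} and \ref{lem:vdc}). Finally, the binary sequences starting at $0$ are exactly the outputs of the algorithm (Proposition \ref{prop:next}).

\section{Properties of binary sequences}\label{sec:binary}

For $j\geq0$ let
$$
G_j=\{x\in\TT:\ 2^jx=0\},\qquad M_j=\{x\in\TT:\ 2^jx=\tfrac12\}.
$$
The subgroup $G_j$ is a regular $2^j$-gon, and its coset $M_j=G_{j+1}\setminus G_j$ consists of the midpoints of its arcs. Thus the sets $M_j$ are pairwise disjoint, and
\begin{equation}\label{layers}
G_j=\{0\}\cup M_0\cup\dots\cup M_{j-1}.
\end{equation}
For $n\geq0$ define the set $B(n)$ by the binary expansion $n=\sum_{j\in B(n)}2^j$, and put
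$$
A_n=\bigcup_{j\in B(n)}M_j .
$$
The set $A_n$ has $n$ elements and does not contain $0$. For $n\geq 1$ let $v(n)=\min B(n)$ be the exponent of $2$ in $n$.

\begin{definition}\label{def:binary}
A finite or infinite sequence $x_0,x_1,\ldots$ in $\TT$ is binary if
$$
x_n-x_{n-1}\in M_{v(n)}\qquad\text{for each of its indices } n\geq1 .
$$
\end{definition}

\begin{lemma}[Carry Lemma]\label{lem:carry}
If $x_0,\ldots,x_n$ is binary, then
$$
\{x_0,\ldots,x_{n-1}\}=x_n+A_n .
$$
In particular, the points $x_0,\ldots,x_n$ are distinct.
\end{lemma}

\begin{proof}
For $n=0$ both sides are empty. Let $n\geq1$, $v=v(n)$ and $d=x_n-x_{n-1}\in M_v$. Adding $1$ to $n-1$ replaces the ones in positions $0,\ldots,v-1$ by a one in position $v$. Hence, if $H$ is the union of the $M_j$ with $j\in B(n)$ and $j>v$, then \eqref{layers} gives
$$
A_n=M_v\cup H,\qquad \{0\}\cup A_{n-1}=G_v\cup H .
$$
We have $d+M_v=G_v$ because $2^vd=\frac12$, and $d+H=H$ because $2^jd=0$ for $j>v$. Therefore
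$$
d+A_n=\{0\}\cup A_{n-1}.
$$
Adding $x_{n-1}$ to both sides yields $x_n+A_n=\{x_{n-1}\}\cup(x_{n-1}+A_{n-1})$, and induction completes the proof.
\end{proof}

For example, $A_{11}=M_3\cup M_1\cup M_0$ and $S_2(11)=\frac{13}{16}$. Rotating the three polygons by $\frac{13}{16}$ gives $\{0,\frac18,\ldots,\frac78\}$, $\{\frac1{16},\frac9{16}\}$ and $\{\frac5{16}\}$, which are the first eleven van der Corput points.

\begin{corollary}\label{cor:disc}
For each $N\geq1$, all infinite binary sequences have the same discrepancy $D_N$.
\end{corollary}

\begin{proof}
The error $\#\{k<N:x_k\in I\}-N|I|$ only changes sign when $I$ is replaced by its complement in $\TT$. A half-open arc that wraps around $0$ is the complement of an interval $[\alpha,\beta)\subset[0,1)$. So the supremum defining $D_N$ may be taken over all half-open arcs, and it is unchanged when the points are rotated. By Lemma \ref{lem:carry}, the first $N$ points are a rotation of $A_N$.
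\end{proof}

\section{The family of permutations}\label{sec:family}

\begin{lemma}\label{lem:perm}
For $m\geq1$, the binary sequences of length $2^m$ with $x_0=0$ are exactly the tuples $\sigma/2^m$ with $\sigma\in\mathcal{P}_m$.
\end{lemma}

\begin{proof}
For $m=1$ the only such sequence is $(0,\frac12)$. Assume the claim for $m$, and consider a sequence of length $2^{m+1}$ with $x_0=0$. Since $v(2^m+k)=v(k)$ for $0<k<2^m$, it is binary if and only if both halves are binary and $x_{2^m}-x_{2^m-1}\in M_m$.

Being binary is invariant under rotation. So the halves are binary if and only if they equal $\sigma/2^m$ and $x_{2^m}+\sigma'/2^m$ with $\sigma,\sigma'\in\mathcal{P}_m$. In that case $x_{2^m-1}\in G_m$, and the remaining condition says that $x_{2^m}=a/2^{m+1}$ with $a$ odd. These are precisely the tuples $(2\sigma,2\sigma'\oplus a)/2^{m+1}$.
\end{proof}

\begin{lemma}\label{lem:vdc}
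If $b=2^m$ and $\sigma\in\mathcal{P}_m$, then $\mathcal{S}_b^\sigma$ is binary. In particular, $\mathcal{S}_2$ is binary.
\end{lemma}

\begin{proof}
Let $n\geq1$, and let its lowest nonzero digit in base $b$ be $a$, in position $t$. Then $2^{v(n)}=2^{v(a)}b^t$. The number $n-1$ has the digit $a-1$ in position $t$, and agrees with $n$ in all higher positions. The lower positions contribute integer multiples of $b^{-t}$ to $S_b^\sigma$. Hence, modulo $1$,
$$
2^{v(n)}\bigl(S_b^\sigma(n)-S_b^\sigma(n-1)\bigr)\equiv 2^{v(a)}\,\frac{\sigma(a)-\sigma(a-1)}{b}\equiv\frac12 ,
$$
where the last step holds because $\sigma/b$ is binary by Lemma \ref{lem:perm}.
\end{proof}

\section{The greedy algorithm and the proof of Theorem \ref{thm:main}}\label{sec:algorithm}

Throughout this section $f$ is a kernel, regarded as an even function on $\TT$.

\begin{lemma}\label{lem:min}
For $n\geq1$, the function $x\mapsto\sum_{a\in A_n}f(x-a)$ attains its minimum on $\TT$ exactly at the points of $G_{v(n)}$.
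\end{lemma}

\begin{proof}
The function is the sum over $j\in B(n)$ of $g_j(x)=\sum_{a\in M_j}f(x-a)$. Each $g_j$ has period $2^{-j}$, and $g_j(0)$ is finite. Represent the points $a\in M_j$ in $[2^{-j-1},1-2^{-j-1}]$. If $0<|x|\leq2^{-j-1}$, then $a\pm x\in[0,1]$. Since $M_j=-M_j$ in $\TT$, inequality \eqref{convex} gives
$$
2g_j(x)=\sum_{a\in M_j}\bigl(f(a-x)+f(a+x)\bigr)>2\sum_{a\in M_j}f(a)=2g_j(0).
$$
So $g_j$ is minimal exactly on $G_j$. The groups $G_j$ increase with $j$, so the sum is minimal exactly on $\bigcap_{j\in B(n)}G_j=G_{v(n)}$.
\end{proof}

\begin{proposition}\label{prop:next}
Let $n\geq1$ and let $x_0,\ldots,x_{n-1}$ be binary. Then $\sum_{k<n}f(x-x_k)$ attains its minimum on $\TT$ exactly at the points $x\in x_{n-1}+M_{v(n)}$, that is, at those $x$ for which $x_0,\ldots,x_{n-1},x$ is binary.
\end{proposition}

\begin{proof}
Pick any $y\in x_{n-1}+M_{v(n)}$. By Lemma \ref{lem:carry}, the $n$ charges form the set $y+A_n$. By Lemma \ref{lem:min}, the minimizers form the set $y+G_{v(n)}=x_{n-1}+M_{v(n)}$.
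\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The minimizers in Proposition \ref{prop:next} differ from $x_0$ by Lemma \ref{lem:carry}, so for $x_0=0$ they are also the minimizers on $(0,1)$. By induction on $n$, the outputs of \eqref{greedy} are therefore exactly the binary sequences starting at $0$.

Apply Lemma \ref{lem:perm} to $x_0,\ldots,x_{2^m-1}$. It gives $\sigma\in\mathcal{P}_m$ with $x_k=\sigma(k)/2^m=S_{2^m}^\sigma(k)$ for all $k<2^m$, and in particular for $k\leq N$. By Lemma \ref{lem:vdc}, $\mathcal{S}_2$ and all the sequences $\mathcal{S}_{2^m}^\sigma$ with $\sigma\in\mathcal{P}_m$ are binary. This proves the converse statement, and Corollary \ref{cor:disc} gives the equality of the three discrepancies.
\end{proof}

\begin{remark}
The bound that Steinerberger asked for can be read off from Lemma \ref{lem:carry}. A half-open arc $I$ contains $2^j|I|$ points of $M_j$, up to an error of at most $1$. Summing over $j\in B(N)$ shows that every output of \eqref{greedy} satisfies
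$$
N D_N(X)\leq \#B(N)\leq\log_2(N+1).
$$
\end{remark}

\end{document}
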